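\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{mthm}{Main Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[A short proof of a Szeg\H{o} kernel estimate]{A short proof of a size estimate for the Szeg\H{o} kernel on unbounded convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of Benguria's estimate for the Szeg\H{o} kernel of the domain $\{z\in\C^{n+1}:\im z_{n+1}>b(\re z_1,\ldots,\re z_n)\}$. The proof applies to every strictly convex polynomial $b$, without the combined degree hypothesis, and the constant depends only on the degree and the dimension.
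\end{abstract}

\maketitle

\section{Introduction}

The Szeg\H{o} kernel of a tube domain over the epigraph of a convex polynomial is an explicit oscillatory integral. Benguria \cite{Be16} estimated this integral in terms of the volumes of the sublevel sets of the polynomial. In this note we show that the estimate follows from a linear change of variables, an elementary bound for a Laplace transform, and integration by parts.

\subsection{Background}

Let $b:\R^n\to\R$ be a strictly convex polynomial, and let
\[
\Omega_b=\{z\in\C^{n+1}:\im z_{n+1}>b(\re z_1,\ldots,\re z_n)\}.
\]
We write $P=(x,y,t)\in\R^n\times\R^n\times\R$ for the boundary point $(x+iy,\,t+ib(x))$, and give $\partial\Omega_b$ the measure $d\sigma=dx\,dy\,dt$. In these coordinates the tangential Cauchy--Riemann operators are spanned by
\[
\overline Z_j=\frac{\partial}{\partial x_j}+i\left(\frac{\partial}{\partial y_j}-\frac{\partial b}{\partial x_j}(x)\frac{\partial}{\partial t}\right),\qquad j=1,\ldots,n.
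\]
The functions that satisfy $\overline Z_1f=\cdots=\overline Z_nf=0$ as distributions form a closed subspace of $L^2(d\sigma)$, and the orthogonal projection $\Pi$ onto it is the Szeg\H{o} projection. The Szeg\H{o} kernel is the continuous function $S(P,P')$, $P\neq P'$, such that
\begin{equation}\label{eq:kernel}
\Pi f(P)=\int S(P,P')f(P')\,d\sigma(P')
\end{equation}
for every $f\in C_c^\infty(\partial\Omega_b)$ and almost every $P$ outside the support of $f$. There is at most one such function, and its existence will be part of the proof.

\begin{mthm}
Let $b:\R^n\to\R$ be a strictly convex polynomial of degree at most $d$, and let $P=(x,y,t)$ and $P'=(x',y',t')$ be distinct points of $\partial\Omega_b$. Put $a=(x+x')/2$ and
\begin{align*}
\tilde b(v)&=b(a+v)-b(a)-\nabla b(a)\cdot v, & \delta&=b(x)+b(x')-2b(a),\\
w&=t'-t+\nabla b(a)\cdot(y'-y), & \rho&=\sqrt{\delta^2+\tilde b(y-y')^2+w^2}.
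\end{align*}
Then
\begin{equation}\label{eq:main}
|S(P,P')|\le\frac{C}{\rho\,\bigl|\{v\in\R^n:\tilde b(v)<\rho\}\bigr|^2},
\end{equation}
where $C$ depends only on $n$ and $d$.
\end{mthm}

By strict convexity, $\tilde b(v)>0$ for $v\ne0$ and $\delta>0$ for $x\neq x'$. Hence $\rho$ vanishes only when $P=P'$, in which case the right side of \eqref{eq:main} is infinite.

\begin{remark}
The Main Theorem of \cite{Be16} is \eqref{eq:main} for strictly convex polynomials of \emph{combined degree} $(m_1,\ldots,m_n)$, with $C$ depending on $n$ and the $m_j$. This hypothesis means that the highest pure powers in $b$ are the $x_j^{2m_j}$, and that every other monomial $x^\alpha$ in $b$ has $\sum_j\alpha_j/(2m_j)<1$. Such a polynomial has degree $2\max_j m_j$, so the statement above contains that of \cite{Be16}. It also covers, for example, $b(x)=|x|^2+|x|^4$, which is not of combined degree when $n\ge2$. That the hypothesis could probably be weakened was suggested in \cite{Be16}.
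\end{remark}

For $n=1$, estimates of this kind go back to Nagel \cite{Na86}. They were extended to general polynomial models in $\C^2$ by Nagel, Rosay, Stein and Wainger \cite{NaRoStWa89}, to certain manifolds of higher codimension by Raich and Tinker \cite{RaTi15}, and to non-polynomial models in $\C^2$ by Peterson \cite{Pe15}. In higher dimensions, McNeal and Stein \cite{McSt97} treated bounded convex domains of finite type, and Kamimoto \cite{Ka06} computed asymptotic expansions of the Bergman and Szeg\H{o} kernels of tube domains of finite type. The only earlier proof of \eqref{eq:main} for $n>1$ that we know of is the one in Benguria's thesis \cite{Be14} and paper \cite{Be16}.

\subsection{Methods}

For a real polynomial $p$ on $\R^n$ and $(\eta,\tau)\in\R^n\times\R$, let
\[
\theta_p(\eta,\tau)=\left[\int_{\R^n}e^{\eta\cdot v-\tau p(v)}\,dv\right]^{-1},
\]
with $\theta_p=0$ where the integral diverges. In Section \ref{prelim} we express the kernel as a Fourier--Laplace transform of $\theta_{\tilde b}$. This step is not new: the computation is Nagel's \cite{Na86}, and the centering at the midpoint $a$ is as in \cite{Be16}. From \cite{Be16} we also take the plan of normalizing the set $\{\tau\tilde b\le1\}$, so that $\theta$ has uniform Schwartz bounds and the volume in \eqref{eq:main} arises as a Jacobian. We carry out this plan differently in three respects.

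In Section \ref{normal} we normalize by maximizing a determinant, as in the usual proof of Auerbach's lemma (see \cite{Ta47}). This needs no symmetry. It replaces John's theorem, the symmetrization of the sublevel sets and the study of coefficients in \cite{Be16}.

In Section \ref{decay} we bound all derivatives of $\theta$, in $\eta$ and $\tau$ together, by comparing each derivative of the integral $1/\theta$ with the integral itself. We therefore never need its precise size, which in \cite{Be16} is analyzed through the Legendre transform, the critical point of the exponent and the Hessian there.

In Section \ref{bounds} we insert a smooth cutoff in $\tau$, as one does to estimate the kernel of a Fourier multiplier \cite[Chapter VI]{St93}. Integration by parts then gives decay in $\delta$, $y-y'$ and $w$ at once. This replaces the three separate estimates of \cite{Be16}, including the finite difference argument used there for $w$.

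Throughout, $C$ denotes a constant that depends only on $n$, $d$ and any subscripts shown.

\section{Preliminaries}\label{prelim}

We begin with a crude bound for $\theta_p$. Let $\kappa>0$, and write $\eta=|\eta|\omega$ with $|\omega|=1$. On the ball of radius $\kappa$ centered at $2\kappa\omega$ we have $\eta\cdot v\ge\kappa|\eta|$ and $|v|\le3\kappa$. Integrating over this ball only, we get
\begin{equation}\label{eq:crude}
\theta_p(\eta,\tau)\le C\kappa^{-n}\exp\Bigl(-\kappa|\eta|+\tau\max_{|v|\le3\kappa}p(v)\Bigr),\qquad \tau>0.
\end{equation}

The integral formula for $S$ does not converge absolutely when $x=x'$, so we state it with a regularizing parameter $\epsilon$. This amounts to moving $P$ into $\Omega_b$ by adding $i\epsilon$ to $z_{n+1}$.

\begin{proposition}\label{prop:formula}
For $\epsilon>0$ and $P,P'\in\partial\Omega_b$, the integral
\begin{equation}\label{eq:formula}
S_\epsilon(P,P')=\frac1{(4\pi)^{n+1}}\int_0^\infty\!\!\int_{\R^n}e^{\frac12[i\eta\cdot(y-y')-\tau(\delta+\epsilon+iw)]}\,\theta_{\tilde b}(\eta,\tau)\,d\eta\,d\tau
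\end{equation}
converges absolutely. If $f\in C_c^\infty(\partial\Omega_b)$, then $\int S_\epsilon(\cdot,P')f(P')\,d\sigma(P')$ tends to $\Pi f$ in $L^2$ as $\epsilon\to0$.
\end{proposition}

\begin{proof}
Choose $\kappa$ so that $\tilde b(v)\le\epsilon/4$ for $|v|\le3\kappa$. One $\kappa$ serves for all $P,P'$ in a given compact set. By \eqref{eq:crude} the integrand is at most $C\kappa^{-n}e^{-\kappa|\eta|-\epsilon\tau/4}$ in modulus. This proves absolute convergence and justifies the use of Fubini's theorem below.

Translating $v$ by $a$ in the definition of $\theta_b$ gives
\[
\theta_{\tilde b}\bigl(\eta-\tau\nabla b(a),\tau\bigr)=e^{\eta\cdot a-\tau b(a)}\,\theta_b(\eta,\tau).
\]
Put $E(x)=E(x,\eta,\tau)=e^{\frac12[\eta\cdot x-\tau b(x)]}$. After we replace $\eta$ by $\eta-\tau\nabla b(a)$, the double integral in \eqref{eq:formula} becomes
\begin{equation}\label{eq:uncentered}
\int_0^\infty\!\!\int_{\R^n}e^{\frac i2[\eta\cdot(y-y')+\tau(t-t')]}\,e^{-\epsilon\tau/2}\,E(x)E(x')\,\theta_b(\eta,\tau)\,d\eta\,d\tau.
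\end{equation}

Now consider the partial Fourier transform
\[
\hat f(x,\eta,\tau)=\int_{\R^{n+1}}e^{-\frac i2(\eta\cdot y+\tau t)}f(x,y,t)\,dy\,dt .
\]
It is a constant multiple of a unitary operator on $L^2$, and its inversion formula carries the factor $(4\pi)^{-n-1}$. It turns $\overline Z_j$ into
\[
\frac{\partial}{\partial x_j}-\frac12\Bigl(\eta_j-\tau\frac{\partial b}{\partial x_j}\Bigr)=E\,\frac{\partial}{\partial x_j}\,E^{-1}.
\]
So $f\in L^2$ is annihilated by all the $\overline Z_j$ if and only if $\hat f/E$ is independent of $x$, that is, $\hat f(\cdot,\eta,\tau)$ is a multiple of $E$ for almost every $(\eta,\tau)$. Thus $\Pi$ acts on $\hat f(\cdot,\eta,\tau)$ as the orthogonal projection onto $\C E$ when $E\in L^2(dx)$, and as zero otherwise. Since $\int E^2\,dx=1/\theta_b$, in both cases
\[
\widehat{\Pi f}(x,\eta,\tau)=\theta_b(\eta,\tau)\,E(x)\int_{\R^n}E(x')\hat f(x',\eta,\tau)\,dx',\qquad f\in C_c^\infty.
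\]
For $\tau\le0$ we have $\theta_b=0$, because $\eta\cdot v-\tau b(v)$ is then convex in $v$ and so lies above an affine function. Hence $e^{-\epsilon\tau/2}\,\widehat{\Pi f}\to\widehat{\Pi f}$ in $L^2$. By \eqref{eq:uncentered} and Fubini's theorem, the inverse transform of $e^{-\epsilon\tau/2}\,\widehat{\Pi f}$ is $\int S_\epsilon(\cdot,P')f(P')\,d\sigma(P')$.
\end{proof}

\section{Normalization of convex polynomials}\label{normal}

In this section we show that, in suitable linear coordinates, the polynomials we work with have upper and lower bounds that do not depend on their coefficients.

\begin{lemma}\label{lem:normal}
There is a constant $A=A(n,d)\ge1$ with the following property. If $p$ is a convex polynomial on $\R^n$ of degree at most $d$, with $p(0)=0$ and $p>0$ elsewhere, then there is an invertible matrix $T$ such that $g(v)=p(Tv)$ satisfies
\begin{equation}\label{eq:normal}
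A^{-1}|v|^2\le1+g(v)\le A(1+|v|)^d,\qquad v\in\R^n.
\end{equation}
\end{lemma}

\begin{proof}
We use the following fact twice. If a polynomial of degree at most $d$ has modulus at most $M$ on the simplex with vertices $0,e_1,\ldots,e_n$, then its coefficients have modulus at most $CM$. This holds because all norms on a finite-dimensional space are equivalent.

The set $\{p\le1\}$ is a neighborhood of $0$. It is compact, since convexity gives $p(v)\ge|v|\min_{|u|=1}p(u)$ for $|v|\ge1$. Among the $n\times n$ matrices whose columns lie in this set, choose $T$ with $|\det T|$ maximal. Then $T$ is invertible and $g(e_j)\le1$ for each $j$. By convexity $0\le g\le1$ on the simplex, and the upper bound follows.

If $g(v)\le1$, then $Tv$ is an admissible column, and putting it in place of the $j$th column of $T$ multiplies the determinant by $v_j$. So $|v_j|\le1$ for every $j$. In particular, $g>1$ on the sphere of radius $2n$.

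For fixed $v$, the polynomial $s\mapsto g(sv)$ has no constant or linear term, and by convexity it lies between $0$ and $g(v)$ on $[0,1]$. The fact above, in one variable, gives
\begin{equation}\label{eq:ray}
g(sv)\le Cs^2g(v),\qquad 0\le s\le1.
\end{equation}
If $|v|\ge2n$, we take $s=2n/|v|$ and obtain $|v|^2\le Cg(v)$. For $|v|<2n$ the lower bound holds as soon as $A\ge4n^2$.
\end{proof}

\begin{remark}
Inequality \eqref{eq:ray} is also a consequence of a lemma of Bruna, Nagel and Wainger \cite[Lemma 2.1]{BrNaWa88}, which is used for the same purpose in \cite{Be16}.
\end{remark}

\section{Decay of $\theta_g(\eta,\tau)$ and its derivatives}\label{decay}

The next lemma takes the place of \cite[Lemma 4.1]{Be16}. Here $\partial^\alpha$ denotes a derivative in all $n+1$ variables $(\eta,\tau)$.

\begin{lemma}\label{lem:decay}
Let $g\ge0$ be a polynomial satisfying \eqref{eq:normal}. Then $\theta_g$ is smooth on $\R^n\times(1,2)$, and on this set
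\[
|\partial^\alpha\theta_g(\eta,\tau)|\le C_\alpha(1+|\eta|)^{d|\alpha|}e^{-|\eta|}.
\]
\end{lemma}

\begin{proof}
Let $I=1/\theta_g=\int e^{\eta\cdot v-\tau g(v)}\,dv$. The upper bound in \eqref{eq:normal}, together with \eqref{eq:crude} for $\kappa=1$, gives
\begin{equation}\label{eq:size}
1/I\le Ce^{-|\eta|}.
\end{equation}
The lower bound in \eqref{eq:normal} gives
\[
\eta\cdot v-\tau g(v)\le1-\frac{|v|^2}{2A}\qquad\text{for }|v|\ge2A|\eta|.
\]
Hence $I$ is finite and may be differentiated under the integral sign. Each differentiation brings down a factor $v_j$ or $-g(v)$, of modulus at most $A(1+|v|)^d$. Splitting the integral at $|v|=2A|\eta|$, we find
\[
|\partial^\beta I|\le C_\beta(1+|\eta|)^{d|\beta|}\,I+C_\beta\int_{\R^n}(1+|v|)^{d|\beta|}e^{-|v|^2/(2A)}\,dv.
\]
The last integral is a constant, and $1/I\le C$ by \eqref{eq:size}. Therefore
\begin{equation}\label{eq:ratio}
|\partial^\beta I|/I\le C_\beta(1+|\eta|)^{d|\beta|}.
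\end{equation}
By the chain rule, $\partial^\alpha(1/I)$ is a linear combination, with coefficients depending only on $\alpha$, of products
\[
\frac1I\cdot\frac{\partial^{\beta_1}I}{I}\cdots\frac{\partial^{\beta_k}I}{I},\qquad\beta_1+\cdots+\beta_k=\alpha.
\]
The lemma now follows from \eqref{eq:size} and \eqref{eq:ratio}.
\end{proof}

\section{Estimates for the Szeg\H{o} kernel}\label{bounds}

We return to the notation of the Main Theorem. Fix once and for all a nonnegative $\chi\in C_c^\infty((1,2))$ with $\int_0^\infty\chi(s)\,ds/s=1$. For $r>0$ and $\epsilon\ge0$ let
\[
K_{r,\epsilon}=\int_0^\infty\!\!\int_{\R^n}e^{\frac12[i\eta\cdot(y-y')-\tau(\delta+\epsilon+iw)]}\,\chi(r\tau)\,\theta_{\tilde b}(\eta,\tau)\,d\eta\,d\tau,
\]
which converges absolutely by \eqref{eq:crude}. Since $\int_0^\infty\chi(r\tau)\,dr/r=1$ for every $\tau>0$, Proposition \ref{prop:formula} and Fubini's theorem give
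\begin{equation}\label{eq:scales}
S_\epsilon(P,P')=\frac1{(4\pi)^{n+1}}\int_0^\infty K_{r,\epsilon}\,\frac{dr}{r},\qquad\epsilon>0.
\end{equation}

\subsection{The bound at a single scale}

\begin{proposition}\label{prop:scale}
Let $V=|\{v:\tilde b(v)<\rho\}|$. For all $r>0$ and $\epsilon\ge0$,
\[
|K_{r,\epsilon}|\le\frac{Cr}{(r+\rho)^2\,V^2}.
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:normal}, applied to $\tilde b/r$, there is an invertible $T$ such that $g(v)=\tilde b(Tv)/r$ satisfies \eqref{eq:normal}. Put
\[
u=T^{-1}(y-y'),\qquad \zeta=\frac{\delta+\epsilon+iw}{r}.
\]
Changing variables in the definition of $\theta$, we have $\theta_{\tilde b}(\eta,\tau)=|\det T|^{-1}\theta_g(T^{\top}\eta,r\tau)$. Taking $T^\top\eta$ and $r\tau$ as new variables, we obtain
\[
K_{r,\epsilon}=\frac1{r(\det T)^2}\int_1^2\!\!\int_{\R^n}e^{\frac12[i\eta\cdot u-\tau\zeta]}\,\chi(\tau)\,\theta_g(\eta,\tau)\,d\eta\,d\tau.
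\]
The exponential has modulus at most $1$, because $\re\zeta\ge0$. By Lemma \ref{lem:decay}, $\|\partial^\alpha(\chi\theta_g)\|_{L^1}\le C_\alpha$, and we may integrate by parts $N$ times in $\tau$ or in any $\eta_j$ without boundary terms. So the integral, and its products with $\zeta^N$ and with each $u_j^N$, are bounded by $C_N$. That is,
\begin{equation}\label{eq:parts}
|K_{r,\epsilon}|\le\frac{C_N}{r(\det T)^2\,(1+|u|+|\zeta|)^N}.
\end{equation}

We now use each half of \eqref{eq:normal} once more. Since $\rho\le\tilde b(y-y')+|\delta+\epsilon+iw|$, the upper bound gives
\[
1+\rho/r\le1+g(u)+|\zeta|\le C(1+|u|+|\zeta|)^d.
\]
By the lower bound, the set $T^{-1}\{\tilde b<\rho\}=\{g<\rho/r\}$ lies in the ball $|v|^2\le A(1+\rho/r)$. Hence
\[
V^2\le C(\det T)^2(1+\rho/r)^n.
\]
Inserting these two inequalities in \eqref{eq:parts}, with $N=d(n+2)$, we get $|K_{r,\epsilon}|\le Cr^{-1}V^{-2}(1+\rho/r)^{-2}$, which is the stated bound.
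\end{proof}

\subsection{Proof of the Main Theorem}

By \eqref{eq:scales} and Proposition \ref{prop:scale}, for every $\epsilon>0$,
\begin{equation}\label{eq:final}
|S_\epsilon(P,P')|\le\frac{C}{V^2}\int_0^\infty\frac{dr}{(r+\rho)^2}=\frac{C}{\rho\,V^2}.
\end{equation}

It remains to let $\epsilon\to0$. For fixed $r$, the quantity $K_{r,\epsilon}$ is the integral \eqref{eq:uncentered} with the extra factor $\chi(r\tau)$. By dominated convergence, using \eqref{eq:crude} with $p=b$ and $\kappa$ large, it is continuous in $(P,P',\epsilon)$ up to $\epsilon=0$. On a compact set of pairs $P\ne P'$, both $\rho$ and $V$ are bounded away from zero. So Proposition \ref{prop:scale} dominates $K_{r,\epsilon}/r$ there by a fixed multiple of $(1+r)^{-2}$, and the right side of \eqref{eq:scales} is continuous for $P\neq P'$ and $\epsilon\ge0$.

Thus $S_\epsilon$ converges locally uniformly off the diagonal to a continuous function $S$. By Proposition \ref{prop:formula} this function satisfies \eqref{eq:kernel}, so it is the Szeg\H{o} kernel. By \eqref{eq:final} it satisfies \eqref{eq:main}. \qed

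\end{document}
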